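\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\Dom}{\mathcal{D}}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[SPECTRALITY and REGULARITY]
{Spectrality implies Birkhoff regularity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of A.~Minkin's theorem that a
two-point boundary value problem whose eigen and associated functions form
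an unconditional basis is Birkhoff-regular. The proof makes no use of
unconditionality. It applies to any basis with parentheses, whatever the
multiplicities of the eigenvalues and the lengths of the parentheses.

No information on the location of the spectrum is required. Instead we apply
the intermediate value theorem to the lower bound of $\lambda^{-1}L-I$ on the
range of a spectral projector.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{The spectrality problem.}
Let $D=-id/dx$ and
\begin{equation}\label{eq-l}
 l(y)=D^ny+\sum_{j=0}^{n-2}p_j(x)D^jy,\qquad p_j\in L^1(0,1).
\end{equation}
Denote by $\Dom$ the set of $y\in C^{n-1}[0,1]$ such that $y^{(n-1)}$ is
absolutely continuous and $l(y)\in L^2(0,1)$. We impose $n$ linearly
independent two-point boundary conditions. Gaussian elimination brings them
to the normalized form
\begin{equation}\label{eq-bc}
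 U_s(y)\equiv b_s^0D^{j_s}y(0)+b_s^1D^{j_s}y(1)+\ldots=0,
 \qquad s=0,\ldots,n-1.
\end{equation}
Here $0\le j_s\le n-1$, the omitted terms contain derivatives of order less
than $j_s$ at $0$ and $1$, and the $n$ displayed leading forms are linearly
independent. This boundary value problem (bvp) defines in $L^2(0,1)$ the
operator $Ly=l(y)$ with domain
$\Dom_L=\{y\in\Dom:\ U_0(y)=\dots=U_{n-1}(y)=0\}$.
As in \cite{min04}, we assume throughout that $L$ has compact resolvent.

Write $L\in(UB)$ if some system of eigen and associated functions (eaf) of
$L$, or the family of its root subspaces, is an unconditional basis of
$L^2(0,1)$. The spectrality problem asks which boundary conditions allow this.
A.~Minkin's answer \cite{min04} is that they must be Birkhoff-regular. Our aim
is to prove this by a much shorter argument and under a weaker hypothesis.

\subsection{Paper outline.}
Section \ref{sec:history} reviews earlier work. Section \ref{sec:birk}
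contains the classical background, with proofs. The main theorem is stated in
section \ref{sec:main} and proved in sections
\ref{sec:quasi}--\ref{sec:proof}. None of the theorems quoted in section
\ref{sec:history} enters its proof.

\subsection{Notations.}
The letter $r$ is a parameter, $r\ge R_0\ge1$. The threshold $R_0$ is enlarged
finitely many times. It depends only on the bvp, and so do the constants $C$
and those implied by $O(\cdot)$. Further,
\begin{itemize}
\item $\norm{\cdot}$ is the norm of $L^2(0,1)$, $\norm{\cdot}_p$ is an $L^p$
 norm, and $\abs{\cdot}$ is the Euclidean norm;
\item $a\asymp b$ means $C^{-1}b\le a\le Cb$;
\item $k\equiv\nu$ means that $k$ and $\nu$ have the same parity;
\item $E_1,E_2,\ldots$ are the Riesz projectors onto the root subspaces
 of $L$. They have finite rank, their ranges lie in $\Dom_L$, and
 $E_jLy=LE_jy$ for $y\in\Dom_L$.
\end{itemize}

\section{Bases and bvps.}\label{sec:history}
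\subsection{Regular problems.}
Let $\varepsilon_t=\exp(2\pi it/n)$. For $0\le q\le n$ consider the
determinant
\[
 \Theta(q)=\det\bigl[\,b_s^0\varepsilon_t^{j_s},\ 0\le t<q\ \big|\
 b_s^1\varepsilon_t^{j_s},\ q\le t<n\,\bigr],
\]
where $s$ numbers the rows and $t$ the columns. Put $q_0=\lceil n/2\rceil$ and
$q_1=\lfloor n/2\rfloor$.

\begin{definition}
The operator $L$ is \emph{Birkhoff-regular}, $L\in(R)$, if $\Theta(q_0)\ne0$
and $\Theta(q_1)\ne0$.
\end{definition}

The notion goes back to \cite{bir08b}, and the two numbers are the
determinants $\Theta(S_0)$, $\Theta(S_1)$ of \cite{min04}. For the narrower
class of strongly regular problems, $(UB)$ is due to V.~P.~Mihailov
\cite{mih62} and G.~M.~Kesel'man \cite{kes64}; see also
\cite[Chapter XIX]{DS}. Write $L\in(UBP)$ if the root subspaces form an
unconditional basis after being collected into finite groups (parentheses).

\begin{oldtheorem}[A.~A.~Shkalikov \cite{shk79}]\label{thm-A}
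$L\in(R)\Rightarrow L\in(UBP)$.
\end{oldtheorem}

\subsection{The converse.}
\begin{oldtheorem}[{A.~Minkin \cite[Theorem 5.1]{min04}}]\label{thm-B}
$L\in(UB)\Rightarrow L\in(R)$.
\end{oldtheorem}

Minkin's proof has three stages. Norm estimates for combinations of
eigenfunctions show that the eigenvalues are sparse in sectors off the real
axis. A comparison of areas then produces points far from the spectrum, where
the resolvent is controlled by
\begin{equation}\label{eq-lrg}
 \norm{(L-\lambda)^{-1}}\le C/\operatorname{dist}(\lambda,\sigma(L)).
\end{equation}
Finally, an analysis of the Green's function and of a modified characteristic
matrix at these points gives regularity.

E.~A.~Shiryaev and A.~A.~Shkalikov \cite{ss07} stated the same implication for
unconditional bases with at most two functions in each parenthesis. They rely
on Minkin's results and on a sparseness lemma, and defer the details.

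\subsection{Multiple eigenvalues.}
Inequality \eqref{eq-lrg} is immediate for an unconditional basis of
eigenfunctions, but it fails near an eigenvalue which has an associated
function. Thus multiplicities require care. According to A.~Makin's survey
\cite[\S\S5.3--5.6]{mak15}, the journal article \cite{min06} establishes
theorem \ref{thm-B} for uniformly bounded multiplicities, while unbounded ones
occur already for $n=2$. For second order problems with degenerate boundary
conditions, Makin shows that the eaf are not a basis if the multiplicity of an
eigenvalue $\lambda$ is $o(\abs{\lambda}^{1/4})$. He lists the remaining case
as unsolved.

\section{Birkhoff's solutions.}\label{sec:birk}
\subsection{The boundary matrix.}
We shall need only purely imaginary $\lambda$, and we treat both half-axes
together. For $k=0,\ldots,2n-1$ put
\[
 \omega_k=\exp\frac{\pi i(k+1/2)}{n},\qquad
 x_k=\begin{cases}0,&k<n,\\ 1,&k\ge n.\end{cases}
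\]
Then $\omega_k^n=(-1)^ki$. With $\kappa=\sin\frac{\pi}{2n}$ we have
$\Im\omega_k\ge\kappa$ for $k<n$ and $\Im\omega_k\le-\kappa$ for $k\ge n$.
Introduce an $n\times2n$ matrix and, for $\nu=0,1$, two subspaces of
$\Cb^{2n}$:
\[
 \B=\bigl[\,b_s^{x_k}\omega_k^{j_s}\,\bigr]_{s,k},\qquad
 X_\nu=\{c:\ c_k=0\text{ for }k\not\equiv\nu\},\qquad
 N_\nu=X_\nu\cap\ker\B .
\]

\begin{lemma}\label{lem-B}
The matrix $\B$ has rank $n$. Moreover, $L\in(R)$ if and only if
$N_0=N_1=\{0\}$.
\end{lemma}

\begin{proof}
The vector $\B c$ is obtained from the leading forms in \eqref{eq-bc} by
substituting $\sum_{k<n}c_k\omega_k^j$ for $D^jy(0)$ and
$\sum_{k\ge n}c_k\omega_k^j$ for $D^jy(1)$, $0\le j<n$. By Vandermonde's
determinant these $2n$ sums take arbitrary values. The leading forms are
independent, so $\B$ is onto.

Next, $\omega_{2t+\nu}=\omega_\nu\varepsilon_t$, and $2t+\nu<n$ exactly when
$t<q_\nu$. Hence the columns of $\B$ with $k\equiv\nu$ have determinant
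$\Theta(q_\nu)\prod_s\omega_\nu^{j_s}$.
\end{proof}

\subsection{Solutions on the imaginary axis.}
For $\nu=0,1$ we rescale the equation and the boundary forms:
\[
 \lambda_\nu=(-1)^\nu ir^n,\qquad
 A_\nu y=\lambda_\nu^{-1}l(y)-y,\qquad
 Vy=\bigl(r^{-j_s-1/2}U_s(y)\bigr)_{s=0}^{n-1}.
\]
These objects depend on $r$, whereas $\B$ and $N_\nu$ do not. The operator
$A_\nu$ acts on all of $\Dom$, and $\Dom_L=\Dom\cap\ker V$.

\begin{lemma}\label{lem-Z}
Let $r\ge R_0$.
\begin{itemize}
\item[(a)] For every $f\in L^2(0,1)$ and $\nu=0,1$ there is $w\in\Dom$ with
 \[
  A_\nu w=f,\qquad \norm{w}+\abs{Vw}\le C\norm{f}.
 \]
\item[(b)] There is a linear map $Z=Z(r)\colon\Cb^{2n}\to\Dom$ such that
 \begin{gather}
  \norm{Zc}\asymp\abs{c},\qquad VZ=\B+O(1/r),\label{eq-Z1}\\
  \ker A_\nu=ZX_\nu,\qquad \norm{A_\nu Zc}\le C\abs{c},\qquad\nu=0,1.
  \label{eq-Z2}
 \end{gather}
\end{itemize}
\end{lemma}

\begin{proof}
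Equip $C^{n-1}[0,1]$ with the norm
\[
 \norm{y}_*=\norm{y}+\max_{0\le j<n}r^{-j-1/2}\norm{D^jy}_\infty ,
\]
so that $\abs{Vy}\le C\norm{y}_*$. Fix $\nu$. The numbers $r\omega_k$,
$k\equiv\nu$, are the $n$-th roots of $\lambda_\nu$. Put
\[
 g(x)=\pm\frac in\sum_{k\equiv\nu,\ \pm\Im\omega_k>0}
 (r\omega_k)^{1-n}e^{ir\omega_kx}\qquad\text{for }\pm x>0 .
\]
The jump of $D^jg$ at the origin is
$\frac in\sum_{k\equiv\nu}(r\omega_k)^{j+1-n}$, which equals $0$ for $j<n-1$
and $i$ for $j=n-1$. Therefore $Gf(x)=\int_0^1g(x-\xi)f(\xi)\,d\xi$ satisfies
$(D^n-\lambda_\nu)Gf=f$ for $f\in L^1(0,1)$. For $j<n$ and $x\ne0$ we have
$\abs{D^jg(x)}\le r^{j+1-n}e^{-\kappa r\abs{x}}$. So on the real line
$\norm{D^jg}_p\le Cr^{j+1-n-1/p}$ for $p=1,2,\infty$, and Young's inequality
gives
\begin{equation}\label{eq-G}
 \norm{Gf}_*\le Cr^{-n}\norm{f},\qquad
 \norm{Gf}_*\le Cr^{1/2-n}\norm{f}_1 .
\end{equation}
The lower order part $Fy=\sum_{j\le n-2}p_jD^jy$ of \eqref{eq-l} obeys
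$\norm{Fy}_1\le Cr^{n-3/2}\norm{y}_*$. Hence, as operators in the norm
$\norm{\cdot}_*$,
\[
 GF=O(1/r),\qquad T_\nu:=(I+GF)^{-1}=I+O(1/r).
\]
If $D^ne=\lambda_\nu e$ and $f\in L^2(0,1)$, then $y=T_\nu(e+Gf)$ satisfies
$y=e+G(f-Fy)$. Thus $y\in\Dom$ and $l(y)=\lambda_\nu y+f$.

(a) Take $w=\lambda_\nu T_\nu Gf$ and use the first estimate in \eqref{eq-G}.

(b) Put
\[
 e_k(x)=r^{1/2}e^{ir\omega_k(x-x_k)},\qquad
 z_k=T_\nu e_k\quad(k\equiv\nu),\qquad Zc=\sum_{k=0}^{2n-1}c_kz_k .
\]
Since $\norm{e_k}_*\le C$, we have $\norm{z_k-e_k}_*\le C/r$, and it suffices
to check \eqref{eq-Z1} with $e_k$ in place of $z_k$. In $Ve_k$ the leading
terms at $x_k$ give the $k$-th column of $\B$. The lower order terms give
$O(1/r)$, and the other endpoint gives $O(e^{-\kappa r})$.

For $k<n\le k'$ we have $\abs{e_ke_{k'}}\le re^{-\kappa r}$. The substitution
$t=r(x-x_k)$ now shows that, as $r\to\infty$, the Gram matrix of $\{e_k\}$
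tends to the direct sum of the Gram matrices of $\{e^{i\omega_kt}\}_{k<n}$ in
$L^2(0,\infty)$ and of $\{e^{i\omega_kt}\}_{k\ge n}$ in $L^2(-\infty,0)$.
Distinct exponentials are linearly independent, so the limit is positive
definite. This proves \eqref{eq-Z1}.

Finally, the $z_k$ with $k\equiv\nu$ are $n$ independent solutions of
$l(y)=\lambda_\nu y$, while $A_\nu z_k=-2z_k$ for $k\not\equiv\nu$. This
proves \eqref{eq-Z2}.
\end{proof}

\section{Main results.}\label{sec:main}
\subsection{Main theorem.}
\begin{definition}\label{def-BP}
We write $L\in(BP)$ if there are projectors $P_1,P_2,\ldots$, each a sum of
finitely many distinct $E_j$, such that $P_mf\to f$ for every
$f\in L^2(0,1)$.
\end{definition}

This holds whenever the root subspaces form a basis with parentheses, possibly
a conditional one.

\begin{theorem}\label{thm-1}
\framebox{$L\in(BP)\Rightarrow L\in(R)$.}
\end{theorem}

Theorem \ref{thm-B} is a special case, with no restriction on multiplicities.
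Indeed, let $L\in(UB)$ and put $P_m=E_1+\dots+E_m$. Applied to the expansion
of $f$, the projector $P_m$ keeps the terms belonging to the first $m$
eigenvalues and annihilates the rest. By unconditional convergence
$P_mf\to f$.

Theorem \ref{thm-1} also covers complete operators which are spectral in
Dunford's sense. For them the same $P_m$ are uniformly bounded and converge to
$I$ on the dense span of the eaf. Combining theorems \ref{thm-1} and
\ref{thm-A}, we get a criterion.

\begin{corollary}
$L\in(R)\iff L\in(UBP)\iff L\in(BP)$.
\end{corollary}

In particular, the eaf of a non-regular problem, listed one root subspace
after another, never form a basis. For such enumerations this settles the case
left open in \cite[\S5.6]{mak15}.

\subsection{The method and its sources.}
Call $y\in\Dom_L$ a \emph{quasimode} if $\norm{A_\nu y}/\norm{y}$ is small. We
show that near any moderately good quasimode there is a much better one. A
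spectral projector $P$ transfers this property to its range. Hence the lower
bound of $A_\nu$ on $\Ran P$ omits a certain small value $\delta$. This bound
is continuous in $r$ and tends to $1$ at infinity, so it stays above $\delta$.
On the other hand, a non-regular problem has arbitrarily good quasimodes.

Several ingredients are known. Lemma \ref{lem-Z} is a version of Birkhoff's
construction \cite{bir08a}, \cite[\S4]{nai}. The normalization of $z_k$ at
$x_k$ follows \cite{min04}, and the first relation in \eqref{eq-Z1} is an easy
case of Minkin's \emph{almost orthogonality}. That minimal growth of the
resolvent forces regularity is \cite[Theorem 5.3]{min04}, whose proof also
contains a rank computation like that of lemma \ref{lem-B}. We obtain the form
we need by testing on boundary layer solutions, a device familiar from the
study of rays of minimal growth for elliptic problems \cite{ag62,an63}.
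Continuity arguments are of course standard. The step we have not met in the
literature is to run one on $\Ran P$, by means of lemma \ref{lem-improve}. It
replaces both \eqref{eq-lrg} and the study of the eigenvalues.

\section{Quasimodes.}\label{sec:quasi}
From now on we fix $\nu\in\{0,1\}$ and write $A=A(r)$, $X$, $N$ for $A_\nu$,
$X_\nu$, $N_\nu$. No basis property is assumed in this section.

\subsection{Construction.}
\begin{lemma}\label{lem-exist}
For $r\ge R_0$ and $c\in N$ there is $u\in\Dom_L$ such that
\[
 \norm{u-Zc}+\norm{Au}\le C\abs{c}/r .
\]
\end{lemma}

\begin{proof}
By lemma \ref{lem-B} the matrix $\B$ has a right inverse $\Sb$. By
\eqref{eq-Z1} we have $VZ\Sb=I+O(1/r)$ and, since $\B c=0$, also
$\abs{VZc}\le C\abs{c}/r$. Thus the vector $d=\Sb(VZ\Sb)^{-1}VZc$ satisfies
\[
 VZd=VZc,\qquad \abs{d}\le C\abs{c}/r .
\]
Take $u=Zc-Zd$. Then $Vu=0$ and $Au=-AZd$, and the estimate follows from
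\eqref{eq-Z1}--\eqref{eq-Z2}.
\end{proof}

\subsection{Improvement.}
\begin{lemma}\label{lem-improve}
There is $K\ge1$, depending only on the bvp, with the following property. If
$r\ge R_0$, $y\in\Dom_L$, $\norm{y}=1$ and $\norm{Ay}\le1$, then some
$u\in\Dom_L$ satisfies
\[
 \norm{y-u}\le K\bigl(\norm{Ay}+1/r\bigr),\qquad \norm{Au}\le K/r .
\]
\end{lemma}

\begin{proof}
Put $\eta=\norm{Ay}+1/r\le2$. Lemma \ref{lem-Z}(a) gives $w$ with $Aw=Ay$ and
$\norm{w}+\abs{Vw}\le C\eta$. By \eqref{eq-Z2} and \eqref{eq-Z1},
\[
 y=w+Za,\qquad a\in X,\qquad \abs{a}\le C\norm{y-w}\le C .
\]
Since $Vy=0$, we have $VZa=-Vw$, whence $\abs{\B a}\le C\eta$.

Let $c$ be the orthogonal projection of $a$ onto $N$, so that $\abs{c}\le C$.
The fixed matrix $\B$ is injective on $X\ominus N$, and therefore
\[
 \abs{a-c}\le C\abs{\B(a-c)}=C\abs{\B a}\le C\eta .
\]
Take the function $u$ which lemma \ref{lem-exist} assigns to $c$. Then
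$\norm{Au}\le C/r$ and
\[
 \norm{y-u}\le\norm{w}+\norm{Z(a-c)}+\norm{Zc-u}\le C\eta .\qedhere
\]
\end{proof}

\section{Proof of the main theorem.}\label{sec:proof}
Let $P_m$ be as in definition \ref{def-BP}. By the Banach--Steinhaus theorem
there is $M\ge1$ such that $\norm{P_m}\le M$ for all $m$. Put
\[
 \delta=\frac1{4KM},\qquad R_1=\max(R_0,\delta^{-2}).
\]
Neither number depends on $m$.

\subsection{The omitted value.}
\begin{lemma}\label{lem-lower}
$\norm{Ay}\ge\delta\norm{y}$ for all $r\ge R_1$ and $y\in\Dom_L$.
\end{lemma}

\begin{proof}
Fix $P=P_m\ne0$ and set
\[
 \mu(r)=\min\bigl\{\norm{A(r)y}:\ y\in\Ran P,\ \norm{y}=1\bigr\}.
\]
On the finite-dimensional space $\Ran P$ the operator $L$ is bounded and
$A(r)=\lambda_\nu^{-1}L-I$. Hence $\mu$ is continuous and $\mu(r)\to1$ as
$r\to\infty$.

Suppose that $\mu(r)=\delta$ for some $r\ge R_1$. Let $y$ attain the minimum,
and let $u$ be given by lemma \ref{lem-improve}. Since $Py=y$, $APu=PAu$ and
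$1/r\le\delta^2\le\delta$, we get
\[
 \norm{y-Pu}=\norm{P(y-u)}\le2KM\delta=\frac12,\qquad
 \norm{APu}\le KM\delta^2=\frac\delta4 .
\]
So $\norm{Pu}\ge1/2$, and the unit vector $Pu/\norm{Pu}\in\Ran P$ shows that
$\mu(r)\le\delta/2$. This is a contradiction.

Thus $\mu$ omits the value $\delta<1$ on $[R_1,\infty)$. By the intermediate
value theorem, $\mu>\delta$ there. Consequently, for $r\ge R_1$, every
$y\in\Dom_L$ and every $m$,
\[
 \norm{P_mAy}=\norm{AP_my}\ge\delta\norm{P_my}.
\]
It remains to let $m\to\infty$.
\end{proof}

\subsection{End of the proof.}
Let $c\in N$ and $r\ge R_1$, and take $u$ from lemma \ref{lem-exist}. By
\eqref{eq-Z1} and lemma \ref{lem-lower},
\[
 \abs{c}\le C\norm{Zc}
 \le C\bigl(\norm{Zc-u}+\delta^{-1}\norm{Au}\bigr)
 \le\frac{C\abs{c}}{\delta r}.
\]
Letting $r\to\infty$ gives $c=0$. The argument applies to both values of
$\nu$, so $N_0=N_1=\{0\}$, and $L\in(R)$ by lemma \ref{lem-B}. This proves
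theorem \ref{thm-1}, and with it theorem \ref{thm-B}. \qed

\end{document}
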